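# Smooth surfaces in P⁴ not of general type have degree at most 40

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth complex surface in $\mathbb P^4$ that is not of general type has degree at most 40. The best published bound was 52, due to Decker and Schreyer. A preprint of Cook states the bound 46.

## 1. Introduction

Ellingsrud and Peskine [EP] proved that smooth surfaces in $\mathbb P^4$ not of general type have bounded degree $d$. The bound was made explicit and successively lowered:

| Authors | Bound |
|---|---|
| Braun–Fløystad [BF] | 105 |
| Cook [C1] | 80 |
| Braun–Cook [BC] | 66 |
| Decker–Schreyer [DS] | 52 |

Cook's preprint [C2] states the bound 46, although later papers such as [BEL, RS] quote 52 as the best proved bound. Examples are known up to degree 15, which is the expected maximum. We improve on both 52 and 46.

**Theorem.** *A smooth connected surface $S\subset\mathbb P^4_{\mathbb C}$ that is not of general type has degree at most $40$.*

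As in [BF, BC], we bound $\chi(\mathcal O_S)$ from below using the Hilbert function of a general hyperplane section $C$. The difficulty comes from curves that meet $C$ in many points. The papers [BC, C2] treat such curves when they are lines or conics. We treat curves of higher degree, possibly reducible and nonreduced, in two steps.

1. An argument of Grauert–Mülich type shows that these curves are hyperplane sections of two-dimensional schemes $T\subset\mathbb P^4$ (§3).
2. Since $K_S$ is not big, the genus of $S\cap T$ is bounded. For an extremal $T$, this gives a correction term in the Braun–Fløystad inequality (§§4–5).

We also sharpen the Ellingsrud–Peskine genus bound for surfaces on quartics. All computations can be checked by hand.

### Results used

Besides standard surface theory and the double point formula, we use the following.

**(A)** [DS] A smooth surface in $\mathbb P^4$ not of general type has degree at most 52.

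**(B)** Let $S\subset\mathbb P^4$ be a smooth nondegenerate surface of degree $d$.
- If its general hyperplane section lies on a surface of degree $k$ and $d>k^2$, then $S$ lies on a hypersurface of degree $k$ (Roth [R]).
- If $S$ lies on a cubic and $d\ge9$, then $S$ is of general type (Aure, Koelblen; see [DP, Cor. 4.3]).
- If $d\geq6$, then $K_S+H$ is base point free [DP, Cor. 4.6].

**(C)** Let $\Gamma$ be a general plane section of an integral curve $C\subset\mathbb P^3$ of degree $d$. If $\Gamma$ lies on a curve of degree $k$ and $d>k^2+k$, then $C$ lies on a surface of degree $k$ (Laudal [L]). Once the first difference of the Hilbert function of $\Gamma$ starts to decrease, it decreases strictly until it reaches zero [GP, H].

**(D)** (Bogomolov [B]) On a smooth polarized surface, a slope-semistable torsion-free sheaf of rank $r$ satisfies $2\,\mathrm{ch}_2\le c_1^2/r$. An invertible subsheaf of the cotangent bundle is never big.

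## 2. Numerical preliminaries

By (A), we may assume for a contradiction that $S$ is not of general type and
$$41\le d\le52 .$$
Let $H$ be the hyperplane class and $K$ the canonical class. Put $\chi=\chi(\mathcal O_S)$ and $g=(d+HK)/2$. Thus $g$ is the sectional genus **minus one**.

Let $C$ be a general hyperplane section, and let $s$ be the least degree of a surface in $\mathbb P^3$ containing $C$. By (B), $s\ge4$. If $s=4$, then $S$ lies on a quartic and on no cubic.

The double point formula reads
$$\tau:=12\chi-2K^2=5HK-d(d-10)=10g-d(d-5).$$
We have $K^2\le\min(0,8\chi)$. For nonrational $S$ this follows from the classification of surfaces. For rational $S$, the bound $K^2\le9$ gives $HK>0$, so $0=h^0(-K)\ge K^2+1$. Consequently
$$|K^2|\le2\tau,\qquad 2\chi+\tfrac14|K^2|\le\tfrac16\tau,\qquad HK\ge6d. \tag{1}$$

**Lemma 1.** *Let $D\geq 0$ be a divisor on $S$ of degree $n=HD$.*

*(a) If $eH-D$ is linearly equivalent to an effective divisor, then for some real $l\in[0,e]$,*
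$$D(D+K)\le l(HK+2n-ld)+\tfrac14|K^2| .$$

*(b) If $D$ is the divisorial part of the intersection of $S$ with a plane, then*
$$n(n-5)+d\le HK+\tfrac1{12}|K^2| .$$

*Proof.* If $A$ is effective and $H(K-A)\ge0$, then $(K-A)^2\le0$. Otherwise $K-A$ would be big, by the Hodge index theorem and Riemann–Roch, and hence so would $K$.

(a) Put $l=\min\{e,(HK+2n)/2d\}$ and $L=K-2(lH-D)$. Either $HL=0$, or $l=e$ and $HL>0$. In both cases $L^2\le0$, and expanding gives the assertion.

(b) The class $A=H-D$ moves in a pencil without fixed components, so $A^2\ge0$. By (1), $(K-6A)^2\le0$, whence $KA-A^2\ge K^2/12$. Now use
$$n(n-3)=D(D+K)=HK-d+2n-(KA-A^2).\qquad\square$$

For $s=4$, Ellingsrud and Peskine prove $g\ge d(d-9)/8$. We need slightly more. The idea of applying (D) to an extension attached to the quartic is due to Naie and Reider [NR].

**Lemma 2.** *If $s=4$, then $g\ge d(d-9)/8+3$.*

*Proof.* Let $N$ be the normal bundle of $S$. The quartic defines a section of $N^\vee(4H)$, which is nonzero because $S$ lies on no cubic. Let $W$ be the divisorial part of its zero scheme. Wedging with the section gives a map $N^\vee(H)\to\mathcal O(-K-W)$ that is surjective outside a finite set.

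Push out the sequence $0\to N^\vee(H)\to\mathcal O^5\to\mathcal P\to0$ along this map, where $\mathcal P$ is the bundle of principal parts of $\mathcal O(H)$. We obtain
$$0\to\mathcal O(-K-W)\to\mathcal E\to\mathcal P\to0,\qquad\text{with}\qquad 0\to\Omega_S(H)\to\mathcal P\to\mathcal O(H)\to0 .$$
The bundle $\mathcal E$ is globally generated outside a finite set. It is therefore nef, and $c_2(\mathcal E)\ge0$. With $\theta=(K+3H)W$, the two sequences give
$$c_1(\mathcal E)=3H-W,\qquad \nu:=8g-d(d-9)=c_2(\mathcal E)+\theta .$$
Suppose $\nu<24$. Since $\nu$ is even and $K+H$ is nef, we have $2HW\le\theta\le\nu\le22$.

Let the Harder–Narasimhan factors of $\mathcal E$ with respect to $H$ have ranks $r_i$ and first Chern classes $L_i$, in order of decreasing slope. Put $\lambda_i=HL_i/d\ge0$ and $\lambda=\sum\lambda_i=3-HW/d\in[2,3]$. We claim that
$$\sum L_i^2/r_i\le(2\lambda-1)d .$$

If $\lambda_1/r_1\le\lambda/2$, the Hodge index theorem bounds the sum by $\lambda^2d/2\le(2\lambda-1)d$.

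Otherwise $r_1=1$ and $\lambda_1>1$. The line bundle $L_1$ then has no nonzero map to $\mathcal O(-K-W)$ or to $\mathcal O(H)$, so it injects into $\Omega_S(H)$. By (D), $(L_1-H)^2\le0$, that is, $L_1^2\le(2\lambda_1-1)d$. The other terms contribute at most $(\lambda-\lambda_1)^2d\le2(\lambda-\lambda_1)d$. This proves the claim.

By (D), $c_1(\mathcal E)^2-2c_2(\mathcal E)\le5d-2HW$. Hence
$$\nu\ge 2d-2HW+\tfrac12W^2+\theta\ge2d+\tfrac12W^2 .$$
Write $W=\sum k_jW_j$ with $W_j$ integral, and put $\theta_j=(K+3H)W_j>0$. Adjunction gives $-W_j^2\le\theta_j-1\le\theta_j^2/4$. Thus $-W^2\le\theta^2/4\le121$, and $22\ge\nu\ge2d-60.5$. This forces $d=41$ and $\nu=22$. But $8$ divides $\nu$ when $d=41$. $\square$

We fix the following parameters for the rest of the paper.

| | $m$ | $g_0$ | $u=d-2m$ | $w$ |
|---|---|---|---|---|
| $s=4$ | $(d-3)/2$ | $d(d-9)/8+3$ | $3$ | $0$ |
| $s\ge5$ | $(d-7)/2$ | $\lceil d(d-5)/10\rceil$ | $7$ | $17$ |

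Put
$$\Delta=g-g_0,\qquad \tau_0=10g_0-d(d-5),\qquad \Xi=12\Delta+\tfrac14|K^2| .$$
Then $m\ge17$, $\Delta\ge0$ and $\tau=\tau_0+10\Delta$. If $s\ge5$, then $\Delta$ is an integer and $\tau_0\in\{0,4,6\}$. Moreover,
$$HK\le m(m-3)+w+2\Delta. \tag{2}$$
To check (2), consider $m(m-3)+w-(2g_0-d)$. For $s=4$ it equals $(d+3)/4$. For $s\ge5$ it vanishes at $d=41$, and it is at least $(d^2-60d+771)/20>0$ for $d\ge42$.

## 3. Types, gaps and lifting

Subscripts $H$ denote restriction to a general hyperplane. Sums over multisets count multiplicities. A finite multiset of integers is *connected* if its underlying set is an interval. The *blocks* of a multiset are its maximal connected parts.

### Types

Let $\mathcal M$ be a pure one-dimensional sheaf on $\mathbb P^3$. Its direct image under a general linear projection to $\mathbb P^1$ has the form $\bigoplus\mathcal O(-b)$. The multiset $B(\mathcal M)$ of these integers $b$ is the *type* of $\mathcal M$. Equivalently, $H^0_*(\mathcal M)$ is a free $\mathbb C[x_0,x_1]$-module with generators in the degrees $b$.

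Suppose $a\notin B(\mathcal M)$. The summand spanned by the generators of degree less than $a$ contains every element of degree at most $a$. It is therefore stable under multiplication by all linear forms. This gives an exact sequence of pure sheaves
$$0\to\mathcal M'\to\mathcal M\to\mathcal M''\to0,\qquad B(\mathcal M')=B(\mathcal M)_{<a},\quad B(\mathcal M'')=B(\mathcal M)_{>a}, \tag{3}$$
which is also exact on twisted global sections. The subsheaf $\mathcal M'$ is generated by $H^0(\mathcal M(a-1))$, and $H^0(\mathcal M''(a))=0$.

For a pure two-dimensional sheaf $\mathcal G$ on $\mathbb P^4$, put $B(\mathcal G)=B(\mathcal G_H)$. The cardinality of this multiset is the *degree* of $\mathcal G$. We call its mean the *level* of $\mathcal G$.

If $\mathcal F$ is a pure two-dimensional sheaf or an ideal sheaf on $\mathbb P^4$, put
$$\epsilon(\mathcal F)=\sum_{j\le k}h^0(\mathcal F_H(j))-\chi(\mathcal F(k))\qquad(k\gg0).$$
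The restriction sequences show that this number is independent of $k$ and nonnegative. For pure two-dimensional $\mathcal G$,
$$2\chi(\mathcal G(k))=\sum_{b\in B(\mathcal G)}(k-b+1)(k-b+2)-2\epsilon(\mathcal G). \tag{4}$$
Hence, for every $p$, both $\sum(b-p)$ and $\sum(b-p)^2-2\epsilon(\mathcal G)$ are additive in exact sequences of such sheaves.

### Lifting

The next lemma adapts the proof of the Grauert–Mülich theorem (compare [HL, §3.1]).

**Lemma 3.** *Let $\mathcal F$ be a coherent sheaf on $\mathbb P^4$ and let $a\in\mathbb Z$. Suppose that for general $H$ the sheaf*
$$\mathcal R_H=\operatorname{coker}\big(H^0(\mathcal F_H(a-1))\otimes\mathcal O_H(1-a)\to\mathcal F_H\big)$$
*is pure of dimension one and satisfies $H^0(\mathcal R_H(a))=0$. Then $\mathcal F$ has a pure two-dimensional quotient whose restriction to a general $H$ is the quotient $\mathcal R_H$.*

*Proof.* Let $I\subset\mathbb P^4\times\check{\mathbb P}^4$ be the incidence variety and $f:I\to\mathbb P^4$ the projection. Use generic flatness and base change over a small affine open set $U\subset\check{\mathbb P}^4$. They give an exact sequence
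$$0\to\mathcal A\to f^*\mathcal F|_{I_U}\to\mathcal R\to0$$
in which $\mathcal A(a-1)$ is globally generated and $\mathcal R$ is flat over $U$ with fibres $\mathcal R_H$. In particular $H^0(\mathcal R(a))=0$.

The relative tangent sheaf $T_f$ acts on $f^*\mathcal F$ by differentiation. The induced map $\mathcal A\otimes T_f\to\mathcal R$ is $\mathcal O$-linear. The sheaf $T_f(1)$ is globally generated, being a quotient of $\Omega_{\mathbb P^4}(2)\boxtimes\mathcal O(1)$. So $(\mathcal A\otimes T_f)(a)$ is globally generated, and the map is zero.

Let $\widetilde{\mathcal A}\subset f^*\mathcal F$ consist of the sections whose restriction to $I_U$ lies in $\mathcal A$. This is a coherent subsheaf on $I$, stable under $T_f$.

On a chart $\operatorname{Spec}A\times\mathbb A^3$ of the $\mathbb P^3$-bundle $f$, it is a submodule of some $M[z_1,z_2,z_3]$ that is stable under each $\partial/\partial z_i$. By Taylor's formula, it contains all coefficients of its elements. These local descents glue by faithful flatness, so $\widetilde{\mathcal A}=f^*\mathcal F'$ for a subsheaf $\mathcal F'\subset\mathcal F$.

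Thus $(\mathcal F/\mathcal F')_H=\mathcal R_H$. Since $\mathcal R_H$ is pure, the maximal subsheaf of $\mathcal F/\mathcal F'$ of dimension at most one has finite length. Dividing by it finishes the proof. $\square$

### The multiset attached to $C$

Let $F$ be a form of degree $s$ vanishing on $C$. It is irreducible. Let $G$ be a form of least degree $t\ge s$ that vanishes on $C$ and is not divisible by $F$. Let $Z$ be the complete intersection $F=G=0$, and put
$$\mathcal M=\mathcal I_C/\mathcal I_Z,\qquad B=B(\mathcal M),\qquad\epsilon=\epsilon(\mathcal I_S).$$
Here $B$ is empty if $C=Z$. Since $H^1_*(\mathcal I_Z)=0$, we have $H^0_*(\mathcal M)=H^0_*(\mathcal I_C)/(F,G)$. So every element of $B$ is at least $t$.

Let $h_{s,t}(i)$ be the coefficient of $z^i$ in $(1+\dots+z^{s-1})(1+\dots+z^{t-1})$. The second difference of the Hilbert function of $C$ is
$$h(i)=h_{s,t}(i)-\#\{b\in B:b=i\}.$$
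The definition of $\epsilon$ gives $\chi(\mathcal O_S(k))=\sum_i h(i)\binom{k-i+2}2+\epsilon$ for $k\gg0$. Comparing coefficients,
$$d=\sum h(i),\qquad g=\sum(i-1)h(i),\qquad\chi-\epsilon=\tfrac12\sum(i-1)(i-2)h(i). \tag{5}$$
The inequality $\epsilon\ge0$ is that of Braun and Fløystad.

**Lemma 4.**

*(a) If $\mathcal G$ is pure of dimension two, the highest block of $B(\mathcal G)$ is the type of a pure quotient of $\mathcal G$.*

*(b) If $a>t$, $a\notin B$ and $B_{>a}\neq\emptyset$, then $\mathcal I_S$ has a pure two-dimensional quotient $\mathcal Q$ of type $B_{>a}$ with $\epsilon(\mathcal Q)\le\epsilon$.*

*(c) If $B\neq\emptyset$, then $B$ contains every integer $a$ with $\min B\le a\le s+t-2$.*

*Proof.* Part (a) follows from (3) and Lemma 3.

For (b), since $a-1\ge t$, the subsheaf of $\mathcal I_C$ generated by $H^0(\mathcal I_C(a-1))$ is the preimage of $\mathcal M'$. Lemma 3 gives a quotient $\mathcal Q=\mathcal I_S/\mathcal J$ restricting to $\mathcal M''$. The map $H^0_*(\mathcal I_C)\to H^0_*(\mathcal M'')$ is onto, so $\epsilon=\epsilon(\mathcal J)+\epsilon(\mathcal Q)\geq\epsilon(\mathcal Q)$.

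For (c), suppose $a>\min B$ and $a\notin B$. Then $0\ne\mathcal M'\subset\mathcal O_Z=\omega_Z(4-s-t)$. By Serre duality, $H^1(\mathcal M'(s+t-4))\ne0$. Hence some $b\in B_{<a}$ is at least $s+t-2$, and $a>s+t-2$. $\square$

## 4. Extremal quotients

**Proposition 5.** *Let $\mathcal G$ be a pure two-dimensional quotient of $\mathcal I_S$, of degree $1\leq e\le6$ and level $\beta>m$. Assume that every nonzero pure two-dimensional quotient of $\mathcal G$ of smaller degree has smaller level. Put*
$$v=\sum_{b\in B(\mathcal G)}(b-\beta)^2-2\epsilon(\mathcal G).$$
*Then $v+(d+5)(\beta-m)\le\Xi$.*

*Proof.* Let $T$ be the scheme defined by the annihilator of $\mathcal G$. The sheaf $\mathcal O_T$ is pure of dimension two, and $S\not\subset T$ because $e<d$.

Off $S$, the maps $\mathcal I_S\to\mathcal G$ and $\mathcal I_S\to\mathcal O_T$ have the same kernel. By purity they have the same kernel everywhere. Thus $\deg T=e$, and there is an exact sequence
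$$0\to\mathcal G\to\mathcal O_T\to\mathcal O_{S\cap T}\to0. \tag{6}$$
Let $D$ be the divisorial part of $S\cap T$ on $S$, and put $n=HD$. Let $b_1\ge\dots\ge b_e$ be the type of $\mathcal G$, and $c_1\ge\dots\ge c_e$ the type of $\mathcal O_T$. By (6),
$$n=e\beta-\sum c_i .$$

**The case $e=1$.** Here $T$ is a plane, $n=\beta$ and $v\le0$. Put $\vartheta=\beta-m\ge\frac12$. Lemma 1(b) and (2) give
$$\vartheta(2m-5+\vartheta)\le w-u+2\Delta+\tfrac1{12}|K^2| .$$
If $s=4$, then $w-u<0$. If $s\ge5$, the left side is at least $14.75$, while by (1) the right side is at most $11+\frac{11}3\Delta$. In that case $\Delta\ge2$, so $w-u=10\le5\Delta$.

In both cases $(2m-5)\vartheta\le7\Delta+|K^2|/12$. Since $d+5\le\frac{12}7(2m-5)$, the assertion follows.

Assume from now on that $e\ge2$, and put $R=T\cap H$.

**Step 1: $\sum c_i\ge1$.** Let $T_j$ be the reduced components of $T$, with degrees $e_j$ and multiplicities $k_j$. Let $\beta_j$ be the level of the quotient $\mathcal I_S\mathcal O_{T_j}$ of $\mathcal G$. Let $\widetilde R_j$ be the normalization of the integral curve $R_j=T_j\cap H$, and let $n_j$ be the colength of $\mathcal I_C\mathcal O_{\widetilde R_j}$. Then
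$$e_j(1-\beta_j)=\chi(\mathcal I_C\mathcal O_{R_j})\le\chi(\mathcal I_C\mathcal O_{\widetilde R_j})\le1-n_j .$$

At a point $x\in C\cap R$, a general $\varphi\in\mathcal I_{C,x}$ generates $\mathcal I_C\mathcal O_{\widetilde R_j}$ at all points over $x$. Since $R$ is Cohen–Macaulay,
$$\operatorname{length}\mathcal O_{C\cap R,x}\le\operatorname{length}(\mathcal O_{R,x}/\varphi)=\sum_jk_j\operatorname{length}(\mathcal O_{\widetilde R_j,x}/\varphi).$$
Summing over $x$ gives
$$n\le\sum k_jn_j\le\sum k_j(e_j\beta_j-e_j+1)<e\beta .$$
The last inequality holds because either $T$ is integral of degree at least 2, or every $\beta_j$ is less than $\beta$. This proves Step 1.

**Step 2: $\sum c_i^2\le C_e:=1^2+\dots+(e-1)^2$.** The type of $\mathcal G$ is connected, by Lemma 4(a) and the hypothesis. The sheaf $\mathcal G_H(b_1)$ is globally generated, so a general section gives an injection $\mathcal O_R(-b_1)\to\mathcal G_H$. Comparing the direct images on $\mathbb P^1$, which have equal rank, gives
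$$c_i\ge b_i-b_1\ge-(i-1).$$

Some $c_i$ is zero, because the trace splits off $\mathcal O_{\mathbb P^1}$. The nonnegative $c_i$ form a connected multiset, since a gap would give, by (3), a proper ideal of $\mathcal O_R$ containing 1.

If exactly $r$ of the $c_i$ are positive, they are therefore bounded by $1,\dots,r$ in increasing order. We also have $c_{r+1}=0$ and $|c_i|\le i-1$ for $i\ge r+2$. This proves Step 2.

**Step 3.** For each $j$, a general cone over $T_j$ has an equation $F_j$ of degree $e_j$ that does not vanish on $S$. The product $\prod F_j^{k_j}$ vanishes on the scheme $T$. So $eH-D$ is effective, and Lemma 1(a) applies.

From (6) and $\chi(\mathcal O_{S\cap T})\ge\chi(\mathcal O_D)$ we get $2\chi(\mathcal G)\le2\chi(\mathcal O_T)+D(D+K)$. Apply (4), $\epsilon(\mathcal O_T)\geq0$, and Steps 1 and 2. For some $l\in[0,e]$ we obtain
$$v\le C_e-3+\tfrac14|K^2|-e\beta(\beta-3-2l)+l(HK-2-ld).$$

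For $2\le e\le6$,
$$e(\beta+m-3-2l)\ge e(2m-3-2e)\ge4m-14\ge d+5 .$$
Using this, (2), and $d=2m+u$, we find
$$v+(d+5)(\beta-m)\le\Xi+C_e-3-\Phi,$$
where
$$\Phi=(e-l)m(m-3-2l)+ul^2-(w-2)l .$$

For both pairs $(u,w)$ we have $ul^2-(w-2)l\ge3l^2+l-16$. Since $m\ge17$,
$$\Phi\ge17(e-l)(14-2l)+3l^2+l-16=3e^2+e-16+(e-l)(237-3e-37l).$$
The last product is nonnegative for $e\le5$, and at least $-1$ for $e=6$. For $e=2,\dots,6$ we thus have $\Phi\ge-2,14,36,64,97$, whereas $C_e-3=-2,2,11,27,52$. $\square$

## 5. The main estimate

For a positive integer $E$, put
$$\rho_E(Y)=Y+\frac{E^2-1}{12Y}.$$

**Lemma 6.** *Let $Y\ge E/2$. Let $y_1\ge\dots\ge y_e$ be a connected multiset of positive integers with sum $\sigma\le EY$. If its mean is at most $Y$, or if $y_e=1$, then $\sum y_i^2\le\rho_E(Y)\,\sigma$.*

*Proof.* Choose a real number $L$ such that the numbers $z_i=(L-i)_+$, for $1\le i\le e$, have sum $\sigma$. Since $y_i+i$ is nondecreasing, once $y_i\ge z_i$ the same holds for all later indices. Since $y_i+z_i$ is nonincreasing and $\sum(y_i-z_i)=0$, it follows that $\sum y_i^2\le\sum z_i^2$.

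Let $f$ be the number of positive $z_i$. Then $\sigma>\binom f2$ and $\sum z_i^2=\phi(f)$, where
$$\phi(i)=\frac{\sigma^2}i+\frac{i^3-i}{12}.$$
For $2\le i\le f$,
$$\phi(i)-\phi(i-1)=\frac{i(i-1)}4-\frac{\sigma^2}{i(i-1)}<0 .$$
So $\phi(f)\le\phi(j)$, where $j=\min(f,E)$.

We claim that $\sigma\le jY$. This is clear if $j=E$, or if $j=f=e$ and the mean is at most $Y$. In the remaining cases $f<E$, and either $f<e$ or $y_e=1$. Then $\sigma\le\binom{f+1}2\le fY$.

Thus $x=\sigma/j$ lies in the interval $\big(\frac{j-1}2,Y\big]$, on which $\rho_j$ is increasing. Hence $\phi(j)=\rho_j(x)\sigma\le\rho_E(Y)\sigma$. $\square$

**Proposition 7.** *Let $p\ge t$ be an integer, and let $a$ be the least integer greater than $p$ that is not in $B$. Put*
$$\sigma=\sum_{b\in B,\ b>p}(b-p),\qquad\sigma'=\sum_{b\in B,\ b>a}(b-p).$$
*Assume $\sigma\le d+5$, and let $Y\ge\max(\frac72,\,m-p)$.*

*(a) If $E\in\{6,7\}$ and $\sigma'\le EY$, then*
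$$\sum_{b>a}(b-p)^2\le\rho_E(Y)\sigma'+2\epsilon+\Xi.$$

*(b) If $\sigma\le7Y$, then*
$$\sum_{b>p}(b-p)^2\le(Y+4/Y)\sigma+2\epsilon+\Xi.$$

*Proof.* (a) We may assume $\sigma'>0$. Take $\mathcal Q$ as in Lemma 4(b). Its nonzero pure two-dimensional quotients have bounded degree, and level at most $\max B$. We can therefore choose one, $\mathcal G$, of maximal level $\beta$ and, subject to that, of minimal degree $e$.

Suppose $\beta\le p+Y$. By Lemma 4(a), the highest block of $B_{>a}$ has mean at most $\beta$, and hence so does every block. Apply Lemma 6 to each block, shifted by $-p$.

Now suppose $\beta>p+Y$. Let $\mathcal Q'$ be the kernel of $\mathcal Q\to\mathcal G$, and let $B'$ be its type. The elements of $B'$ exceed $a$, because $H^0(\mathcal Q'_H(a))=0$. By additivity,
$$e(\beta-p)+\sum_{B'}(b-p)=\sigma'\le7Y .$$
Hence $e\le6$, and Proposition 5 applies to $\mathcal G$.

If $B'\ne\emptyset$, its highest block is the type of a pure quotient $\mathcal Q'/\mathcal Q''$. The sheaf $\mathcal Q/\mathcal Q''$ is an extension of $\mathcal G$ by this quotient. It is pure, so its level is at most $\beta$. Hence all blocks of $B'$ have mean at most $\beta$.

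Apply Lemma 6 with $\beta-p$ in place of $Y$, and use additivity:
$$\begin{aligned}
\sum_{b>a}(b-p)^2-2\epsilon
&\le\sum_{B'}(b-p)^2+e(\beta-p)^2+v\\
&\le\rho_E(\beta-p)\,\sigma'+v\\
&\le\rho_E(Y)\sigma'+(d+5)(\beta-m)+v .
\end{aligned}$$
Proposition 5 now gives (a).

(b) The numbers $b-p$ with $p<b<a$ form a connected multiset with minimum 1, if there are any. Apply Lemma 6 to them, and add (a) with $E=7$. $\square$

## 6. The cases $s=4$ and $s=5$

For an integer $p\ge t$, define
$$\Psi_p=\sum_ih_{s,t}(i)(i-p)(i-m)+(p+m-3)g_0-(p-1)(m-1)d-\tfrac16\tau_0 .$$
By (5) and (1),
$$\sum_{b\in B}(b-p)(b-m)-2\epsilon-\Xi\ \ge\ \Psi_p+\big(p+m-15-\tfrac53\big)\Delta\ \ge\ \Psi_p. \tag{7}$$

Suppose that all elements of $B$ are at least $p$. Put $Y=m-p$ and $\sigma=\sum_B(b-p)$. Then (7) and Proposition 7(b) give the following test.

> $(\ast)$ If $\sigma=0$, or if $Y\ge\frac72$ and $\sigma\le\min(7Y,\,d+5)$, then $\Psi_p\le28$.

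We first take $p=t$. The distribution $h_{s,t}$ has mass $st$, mean $(s+t-2)/2$ and variance $(s^2+t^2-2)/12$. Hence
$$\sum_i h_{s,t}(i)(i-t)(i-m)=\frac{st}{12}\Big(s^2+t^2-2+3(t-s+2)(2m-s-t+2)\Big),$$
$$0\le\sigma\le\sigma_0:=\tfrac12st(s-t-2)+(t-1)d-g_0 .$$

### 6.1. The case $s=4$, and the case $s=5$ with $d\ge44$

Put $q=d/s$ and $x=t-q\ge0$. For $s=5$, replace $g_0$ by $d(d-5)/10$ and $\tau_0$ by 0. This can only increase $\sigma_0$ and decrease $\Psi_t$. Substitution gives the following.

For $s=4$, where $q\ge10.25$:
$$Y=q-\tfrac32-x,\qquad\sigma\le\tfrac92q-3+2x(2-x),$$
$$\Psi_t=f_4:=\tfrac43q^3-\tfrac{97}6q^2+\tfrac{457}{12}q-\tfrac{37}2-\big(\tfrac{17}2q-\tfrac{53}3\big)x+(2q-3)x^2-\tfrac23x^3 .$$

For $s=5$, where $q\ge8.8$:
$$Y=\tfrac32q-\tfrac72-x,\qquad\sigma\le5q+\tfrac52x(3-x),$$
$$\Psi_t\ge f_5:=\tfrac53q^3-\tfrac{35}2q^2+\tfrac{245}6q-\big(\tfrac{65}4q-\tfrac{565}{12}\big)x+\tfrac54(3q-7)x^2-\tfrac56x^3 .$$

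We check the hypotheses of $(\ast)$.

- Since $d\le52$ and $\sigma$ is a nonnegative integer, we have $\sigma\le d+5$ and $x\le7$.
- Completing the square gives $7Y-\sigma\ge2.5q-22.625>0$ for $s=4$, and $7Y-\sigma\ge5.5q-45.525>0$ for $s=5$.
- If $Y<\frac72$, then $Y\le3$. For $s=4$ this gives $\sigma\le-(q-3)(2q-20.5)\le0$, so $\sigma=0$. For $s=5$ it gives $x\ge6.7$ and $\sigma<0$, which is impossible.

Therefore $f_s\le28$. On the other hand,
$$\partial_qf_4=\big(4q^2-\tfrac{97}3q\big)+\big(2x^2-\tfrac{17}2x+\tfrac{457}{12}\big),$$
$$\partial_qf_5=(5q^2-35q)+\big(\tfrac{15}4x^2-\tfrac{65}4x+\tfrac{245}6\big),$$
and all four brackets are positive. So $f_s\ge f(x)$, where $f(x)$ is $f_4(10.25,x)$ or $f_5(8.8,x)$ respectively.

Both of these functions are convex on $[0,7]$ and satisfy
$$f(2)>34,\qquad-9<f'(2)<0<f'(2.5).$$
Thus $f>34-4.5>28$ on $[0,7]$, a contradiction.

### 6.2. The case $s=5$ with $41\le d\le43$

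The conditions $5t\ge d$ and $\sigma_0\ge0$ give $9\le t\le14$. The table lists the pairs $(\sigma_0,\ \Psi_t+\tau_0/6)$. Recall that $\tau_0/6\le1$.

| | $t=9$ | $10$ | $11$ | $12$ | $13$ | $14$ |
|---|---|---|---|---|---|---|
| $d=41$ | (45, 31) | **(46, −2)** | **(42, 0)** | (33, 32) | (19, 89) | (0, 166) |
| $d=42$ | (45, 64.5) | **(47, 22.5)** | **(44, 18)** | (36, 46) | (23, 101.5) | (5, 179.5) |
| $d=43$ | (45, 98) | (48, 46) | (46, 34) | (39, 57) | (27, 110) | (10, 188) |

The test $(\ast)$ excludes every entry except the four in bold, namely
$$(d,t)=(41,10),\ (41,11),\ (42,10),\ (42,11).$$

**Suppose $\min B\ge t+2$.** Take $p=t+2$ and put $N=|B|=5t-d$. Then $\sum_B(b-p)\le\sigma_0-2N$ and $\Psi_p=\Psi_t+2\big(N(m-t)-\sigma_0\big)$. The values are:

| $(d,t)$ | $(41,10)$ | $(41,11)$ | $(42,10)$ | $(42,11)$ |
|---|---|---|---|---|
| $m-p$ | 5 | 4 | 5.5 | 4.5 |
| $\sigma_0-2N$ | 28 | 14 | 31 | 18 |
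| $\Psi_p+\tau_0/6$ | 32 | 84 | 48.5 | 99 |

Each column contradicts $(\ast)$.

**Suppose $\min B\le t+1$.** Take $p=t$. In the four cases, $Y=m-t$ equals $7,\,6,\,7.5,\,6.5$, and $\sigma\le\sigma_0\le6Y+6$.

Let $a$ and $\sigma'$ be as in Proposition 7, and put $L=a-t-1$. The numbers $y=b-t$ include $1,\dots,L$, and $L\ge3$ by Lemma 4(c). Hence $\sigma'\le6Y$. Proposition 7(a) with $E=6$, together with (7), gives
$$-3<\Psi_t\le X:=\sum_{y\le L}y(y-Y)+\frac{35\sigma'}{12Y}.$$

If $L\le Y$, keep only the terms $y=1,2,3$. This gives $X\le14-6Y+17.5\le-4.5$.

If $L>Y$, then $7\le L\le9$, because $\sigma\le47$. Also $L-Y\ge\frac12>35/(12Y)$. Therefore
$$X\le(L-Y)\sigma-\sum_{y=1}^Ly(L-y)=(L-Y)\sigma-\binom{L+1}3 .$$

- If $L=7$, then $X\le47-56=-9$.
- If $L=8$ and $Y\ge6.5$, then $X\le70.5-84=-13.5$.
- If $L=8$ and $Y=6$, then $\sigma\le42$. After removing one copy of each of $1,\dots,8$, the remaining $y$ have sum at most 6. So $\sigma'=0$ and $X\le\sum_{y=1}^8y(y-6)=-12$.
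- If $L=9$, then $\sigma\ge45$, which forces $Y\ge7$. So $X\le94-120=-26$.

Every case contradicts $X>-3$. This excludes $s=4$ and $s=5$.

## 7. The case $s\ge6$

Put $r=\lceil d/6\rceil\in\{7,8,9\}$. Let $h_0$ be obtained from $h_{6,r}$ by subtracting 1 from each of its last $6r-d$ nonzero values. Write $\delta$, $\delta_0$ and $\delta_{6,r}$ for the sequences of partial sums of $h$, $h_0$ and $h_{6,r}$.

We first recall the Gruson–Peskine bound
$$\alpha_i:=\delta(i)-\delta_0(i)\ge0 .$$
Let $\delta_\Gamma\le\delta$ be the Hilbert function of a general plane section of $C$, and let $h_\Gamma$ be its first difference. By (C), $h_\Gamma(i)=i+1$ for $0\leq i\le5$. Suppose $i$ is the first index with $\delta_\Gamma(i)<\delta_0(i)$. Then $h_\Gamma(i)<h_0(i)\le6$, so (C) gives
$$h_\Gamma(i+j)\le(h_0(i)-1-j)_+\le h_0(i+j)\qquad(j\ge0).$$
This is impossible, because both sequences have sum $d$.

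Put
$$z=\sum(i-1)h_0(i)-g_0,\qquad\chi_0=\tfrac12\sum(i-1)(i-2)h_0(i).$$
Their values are:

| $d$ | 41 | 42 | 43 | 44 | 45 | 46 | 47 | 48 | 49 | 50 | 51 | 52 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $z$ | 31 | 33 | 31 | 30 | 30 | 30 | 31 | 33 | 31 | 30 | 29 | 29 |
| $\chi_0$ | 431 | 476 | 491 | 512 | 540 | 576 | 621 | 676 | 697 | 725 | 761 | 806 |

Summation by parts in (5) gives
$$\sum\alpha_i=z-\Delta\le33,\qquad\sum(i-1)\alpha_i=\chi_0-\chi+\epsilon. \tag{8}$$

Set
$$p=\max(s+t-2,\ \lceil m\rceil-5),\qquad\omega=p+1.4,\qquad\eta=\sum_{i<t}\alpha_i\le33 .$$
Since $p\ge s+t-2$ and $p\ge r+4$, we have $\alpha_i=\#\{b\in B:b>i\}$ for $i\ge p$. Thus
$$\sigma=\sum_{b>p}(b-p)=\sum_{i\ge p}\alpha_i\le33 .$$
Proposition 7(b) with $Y=5$ yields
$$\sum_{i\ge p}(i-1)\alpha_i=\big(p-\tfrac32\big)\sigma+\tfrac12\sum_{b>p}(b-p)^2\le\omega\sigma+\epsilon+\tfrac12\Xi .$$

For $i<p$ we have $i-1\le\omega$. For $i<t$ we even have $i-1\le\omega-(s+1.4)$. By (1), $\chi+\frac12\Xi\le\frac12+7\Delta$. Substituting in (8) and using $\omega>7$, we obtain
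$$(s+1.4)\,\eta\le\omega z-\chi_0+\tfrac12. \tag{9}$$

If $p=\lceil m\rceil-5$, the right side of (9) is negative:

| $d$ | 41 | 42 | 43–45 | 46–47 | 48–52 |
|---|---|---|---|---|---|
| $\omega z$ is at most | 415.4 | 475.2 | 477.4 | 508.4 | 640.2 |
| $\chi_0-\frac12$ is at least | 430.5 | 475.5 | 490.5 | 575.5 | 675.5 |

Hence $p=s+t-2\ge13$ and $\omega=s+t-0.6$.

It remains to bound $\eta$ from below. For $i<t$ we have $\delta(i)=\sum_{j=0}^i\min(j+1,s)$. Also $\delta_0\le\min(d,\delta_{6,r})$, where $\delta_{6,r}$ takes the following values.

| $i$ | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|
| $\delta_{6,7}$ | 27 | 32 | 36 | 39 | 41 | 42 | 42 |
| $\delta_{6,8}$ | 27 | 33 | 38 | 42 | 45 | 47 | 48 |
| $\delta_{6,9}$ | 27 | 33 | 39 | 44 | 48 | 51 | 53 |

If $s\ge8$ and $t\ge12$, then $\eta\ge\alpha_9+\alpha_{10}+\alpha_{11}\ge8+12+17>33$. If $t\ge16$, then $\eta\ge\alpha_{14}+\alpha_{15}\ge23+29>33$. Therefore $15\le s+t\le22$ and $\omega\le21.4$.

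For $d\ge49$, the right side of (9) is now at most $31\cdot21.4-696.5<0$. So $d\le48$.

The values of $\delta_{6,7}$ and $\delta_{6,8}$ give the following lower bounds for $\eta$. Each remains valid when $s$ or $t$ is increased.

| Pairs $(s,t)$ | $d\le42$ | $43\le d\le48$ |
|---|---|---|
| (6,9), (7,8) | 4, 4 | 0, 0 |
| (6,10), (7,9), (8,8) | 10, 10, 5 | 0, 0, 0 |
| (6,11), (7,10), (8,9) | 20, 20, 13 | 10, 14, 10 |
| (6,13), (7,12), (8,11), (9,10) | 35, 41, 35, 23 | 35, 41, 35, 23 |

Since $\omega\le21.4$, the right side of (9) is at most $31\omega-430.5$ for $d\le42$, and at most $31\omega-490.5$ for $43\le d\le48$. Each entry below compares a lower bound for the left side of (9) with an upper bound for its right side.

| $s+t$ | $d\le42$ | $43\le d\le48$ |
|---|---|---|
| 15 | $29.6>15.9$ | $0>-44.1$ |
| 16 | $47>46.9$ | $0>-13.1$ |
| 17–18 | $122.2>108.9$ | $74>48.9$ |
| 19–22 | $239.2>232.9$ | $239.2>172.9$ |

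Thus (9) fails in every case, and $s\ge6$ is impossible.

No surface with $41\le d\le52$ exists. Together with (A), this proves the Theorem. $\blacksquare$
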